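\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asc}{asc}

\begin{document}

\title[Andrews-Gordon Type Series for Torus Knots]{Andrews-Gordon Type Series for Torus Knots:\\ the Knots-Quivers Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the knots-quivers correspondence of Kucharski, Reineke, Sto\v{s}i\'c and Su{\l}kowski for all torus knots. The generating function of the symmetrically colored HOMFLY-PT polynomials is written as an Andrews-Gordon type series. It has one summation index for each generator of the reduced homology, and its matrix is explicit. The formula also holds for the Poincar\'e series of the colored homology. The proof builds every term from a base word by moves, after a regrouping.
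\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$ and $(z;q)_j=(1-z)(1-zq)\cdots(1-zq^{j-1})$. For a vector $d=(d_\alpha)$ of nonnegative integers whose sum $|d|$ is $l$, put
\[
 \qbin{l}{d}_q=\frac{(q;q)_l}{\prod_\alpha (q;q)_{d_\alpha}} .
\]

The Rogers-Ramanujan series $\sum_j q^{j^2}/(q;q)_j$ counts partitions whose parts differ by at least two. The lightest such partition with $j$ parts is $1+3+\cdots+(2j-1)$. Every other one is reached from this \emph{base} by moving parts forward, and $1/(q;q)_j$ records the moves. Andrews \cite{Andrews} found multiple series of the same shape for Gordon's identities.

Kur\c{s}ung\"oz \cite{Kursungoz} used a base and two kinds of moves to obtain the series
\[
 \sum_{j_1,j_2\ge0}\frac{q^{2j_1^2+6j_1j_2+6j_2^2}\,x^{j_1+2j_2}}{(q;q)_{j_1}(q^3;q^3)_{j_2}}
\]
for Capparelli's partitions. In his construction, the pieces that move are not fixed sets of parts. When pieces meet, their parts are regrouped at no cost in weight. It is this regrouping that keeps the exponent quadratic and the denominators independent. We obtain series of the same type for a problem in knot theory, and describe them in his language of bases, moves and regrouping.

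Let $P_l(A,q)$ be the HOMFLY-PT polynomial of a knot with zero framing, colored by the $l$th symmetric power. We normalize it so that the unknot has value $1$ and $A=q^N$ gives the $\mathfrak{gl}_N$ invariant. For instance, the positive trefoil has $P_1=Aq^{-1}(1+q^2-Aq)$.

\begin{conj}[the knots-quivers correspondence, \cite{KRSS1,KRSS2}]\label{conj}
For a given knot there is a symmetric integer matrix $B$, indexed by the generators $\alpha$ of its reduced HOMFLY-PT homology, such that
\begin{equation}\label{eqKQ}
 \sum_{l\ge0}\frac{P_l(A,q)}{(q;q)_l}\,x^l
 =\sum_{d}(-q^{1/2})^{d^{T}Bd}\prod_\alpha\frac{x_\alpha^{d_\alpha}}{(q;q)_{d_\alpha}} .
\end{equation}
Here each $x_\alpha$ is $x$ times a monomial in $A^{\pm1}$ and $q^{\pm1/2}$, and $B_{\alpha\alpha}$ is the homological degree of $\alpha$.
\end{conj}

When the entries of $B$ are nonnegative, the right side is the motivic generating series of the quiver with adjacency matrix $B$. Thus one finite matrix would determine infinitely many knot invariants.

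Quivers for twist knots and for the torus knots $T(2,n)$ and $T(3,n)$ were given in \cite{KRSS2}. Sto\v{s}i\'c and Wedrich proved that quivers exist for rational links \cite{SW1} and arborescent links \cite{SW2}. Ekholm, Kucharski and Longhi \cite{EKL} argued that some knots need a more general series, with higher powers of $x$ in the $x_\alpha$. Torus knots are a central test case. In \cite{PSS,SS} their expected quivers are used to count lattice paths under a line of rational slope. To our knowledge, the conjecture has remained open for $T(m,n)$ with $m,n\ge4$.

Our starting point is the following computation of Hogancamp and Mellit. For sequences $v,w$ of zeros and ones that contain equally many ones, define $p(v,w)$ by $p(\emptyset,0^j)=p(0^j,\emptyset)=\bigl(\frac{1+a}{1-q}\bigr)^j$ and
\begin{equation}\label{eqHM}
\begin{aligned}
 p(v1,w1)&=(t^r+a)\,p(v,w),\\
 p(v0,w1)&=p(v,1w),\\
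 p(v1,w0)&=p(1v,w),\\
 p(v0,w0)&=t^{-r}p(1v,1w)+qt^{-r}p(0v,0w).
\end{aligned}
\end{equation}
In the first and last rules, $r$ is the number of ones in $w$.

\begin{theorem}[Hogancamp and Mellit \cite{HM}]\label{thmHM}
Let $m,n$ be coprime positive integers. Up to a monomial, the triply graded homology of $T(m,n)$ colored by the $l$th symmetric power has Poincar\'e series
\[
 p\bigl(1^l0^{lm-l},\,1^l0^{ln-l}\bigr)\prod_{i=1}^l\frac1{1-qt^{1-i}} .
\]
Its Euler characteristic is obtained by setting $t=q^{-1}$ and $a=-A$. Up to a signed monomial, this is $P_l(A,q)\,(A;q)_l/(q;q)_l$.
\end{theorem}

Dividing by the series of the unknot, we define
\[
 R_l(q,t,a)=\frac{p\bigl(1^l0^{lm-l},\,1^l0^{ln-l}\bigr)}{(1+a)(t+a)\cdots(t^{l-1}+a)} .
\]
In particular, $R_1$ is the Poincar\'e polynomial of the reduced homology.

Gorsky, Mazin and Vazirani \cite{GMV} expanded \eqref{eqHM} as a sum over sets of integers closed under two translations. We reprove their expansion in the form we need. Sums indexed by the gaps of the semigroup $\langle m,n\rangle$, with a quadratic exponent and a generalized $q$-multinomial coefficient, occur in recent work of Huang, Jiang and Oblomkov \cite{HJO}; see also \cite{HLO,Oblomkov}. Those sums count modules over curve singularities. Their shape suggested the order in which we visit the gaps, but we use no result from these papers.

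In section \ref{secHomology} we write $R_l$ as an evidently positive series. In section \ref{secKQ} we deduce Conjecture \ref{conj} for all torus knots, together with its unreduced version. Section \ref{secIdentities} lists two resulting $q$-series identities, and section \ref{secFurther} says what is left open.

\section{Colored Homology of Torus Knots}\label{secHomology}

Fix coprime integers $m,n\ge2$. Let $\Gamma=m\N+n\N$, and let $G=\N\setminus\Gamma$ be its set of \emph{gaps}. There are $g=(m-1)(n-1)/2$ gaps.

A \emph{module} is a set $D$ with $0\in D\subseteq\N$ that is closed under adding $m$ and $n$. A \emph{generator} of $D$ is an element $y\in D$ with $y-m\notin D$ and $y-n\notin D$. A \emph{marked module} is a pair $\alpha=(D_\alpha,W_\alpha)$, in which $W_\alpha$ is obtained from the module $D_\alpha$ by deleting some nonzero generators. Equivalently,
\[
 \Gamma\subseteq W_\alpha\subseteq D_\alpha\subseteq\N,\qquad (D_\alpha+m)\cup(D_\alpha+n)\subseteq W_\alpha .
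\]
There are finitely many marked modules. We put
\begin{align*}
 u_\alpha&=|\N\setminus D_\alpha|,\qquad k_\alpha=|D_\alpha\setminus W_\alpha|,\\
 c_\alpha(y)&=\#\{y':\ y-n\le y'<y,\ y'\in D_\alpha,\ y'-m\notin D_\alpha\},\\
 e(\alpha,\beta)&=\sum_{y\in G\setminus W_\alpha}c_\beta(y),\\
 \chi(\alpha,\beta)&=\#\{y\in G:\ y\in D_\alpha,\ y-n\notin D_\alpha,\ y\notin W_\beta,\ y+m\in W_\beta\}.
\end{align*}

Each gap has a unique expression $y=in-jm$ with $1\le i<m$ and $j\ge1$. List the gaps in lexicographic order of $(j,i)$. Then $y-n$ and $y+m$, whenever they are gaps, are listed before $y$.

For an integer $y$, let $\eps_\alpha(y)$ be $0$ if $y\in W_\alpha$, be $1$ if $y\in D_\alpha\setminus W_\alpha$, and be $2$ if $y\notin D_\alpha$. The \emph{code} of $\alpha$ is the sequence of the values $\eps_\alpha(y)$ on the listed gaps. It determines $\alpha$. We order marked modules lexicographically by their codes, and define a symmetric matrix $B$ by
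\begin{equation}\label{eqB}
\begin{aligned}
 B_{\alpha\alpha}&=2e(\alpha,\alpha)+k_\alpha,\\
 B_{\alpha\beta}=B_{\beta\alpha}&=e(\alpha,\beta)+e(\beta,\alpha)+\chi(\alpha,\beta)-1\qquad(\alpha<\beta).
\end{aligned}
\end{equation}

\begin{theorem}\label{thmMain}
The entries of $B$ are nonnegative, and for every $l\ge1$,
\begin{equation}\label{eqMain}
 R_l(q,t,a)=\sum_{|d|=l}q^{u\cdot d}\,a^{k\cdot d}\,t^{-(d^TBd-k\cdot d)/2}\qbin{l}{d}_{1/t}.
\end{equation}
The vectors $d$ are indexed by the marked modules.
\end{theorem}

\begin{proof}
We first write $R_l$ as a sum over words whose letters are marked modules. We then regroup the letters, and build each regrouped word from a base word.

\medskip\noindent\textbf{Step 1: unwinding the recursion.}
Let $M=lm$ and $N=ln$. Call $\Delta\subseteq\N$ \emph{admissible} if it contains $0,1,\dots,l-1$ and is closed under adding $M$ and $N$. For $z\ge l$ put
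\[
 \lambda(z)=\#\{z':\ z-N<z'<z,\ z'\in\Delta,\ z'-M\notin\Delta\}.
\]
Call $z\ge l$ a \emph{birth} if $z\in\Delta$ and $z-M,\,z-N\notin\Delta$. We claim that
\begin{equation}\label{eqDelta}
 R_l=\sum_{\Delta\text{ admissible}}\ \prod_{z\in\N\setminus\Delta}qt^{-\lambda(z)}\prod_{z\text{ a birth}}\bigl(1+at^{-\lambda(z)}\bigr).
\end{equation}

We decide whether $z\in\Delta$ for $z=l,l+1,\dots$ in turn. Before deciding on $z$, we form two sequences.
\begin{itemize}
\item The first has one symbol for each of $z'=z-1,\dots,z-M$, from left to right. The symbol is $0$ if $z'\notin\Delta$. It is $1$ if $z'\in\Delta$ and $z'-N\notin\Delta$. Otherwise it is blank.
\item The second is defined in the same way with $M$ and $N$ interchanged.
\end{itemize}
Blanks are ignored when the sequences are used as arguments of $p$. For $z=l$ the sequences are $1^l0^{M-l}$ and $1^l0^{N-l}$. Passing from $z$ to $z+1$ drops the two rightmost symbols, which describe $z-M$ and $z-N$, and puts the symbols of $z$ on the left.

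If $z-M-N\in\Delta$, then $z\in\Delta$, all four of these symbols are blank, and nothing changes. If $z-M-N\notin\Delta$, the dropped symbols are not blank, and the possibilities are as follows.
\[
\begin{array}{ccccc}
 z-M & z-N & z & \text{change} & \text{factor in \eqref{eqHM}}\\ \hline
 \in\Delta & \in\Delta & \in\Delta & (v1,w1)\to(v,w) & t^{\lambda(z)}+a\\
 \notin\Delta & \in\Delta & \in\Delta & (v0,w1)\to(v,1w) & 1\\
 \in\Delta & \notin\Delta & \in\Delta & (v1,w0)\to(1v,w) & 1\\
 \notin\Delta & \notin\Delta & \in\Delta & (v0,w0)\to(1v,1w) & t^{-\lambda(z)}\\
 \notin\Delta & \notin\Delta & \notin\Delta & (v0,w0)\to(0v,0w) & qt^{-\lambda(z)}
\end{array}
\]
Here we used that $w$ contains exactly $\lambda(z)$ ones. The only free choice is between the last two rows, and these are the two terms of the last rule in \eqref{eqHM}. Every admissible set contains all $z\ge l(m-1)(n-1)$. So each branch reaches $p(\emptyset,\emptyset)=1$, and the branches correspond bijectively to the admissible sets.

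Along a branch, the number of ones in the second sequence goes from $l$ to $0$. It rises from $\lambda(z)$ to $\lambda(z)+1$ at a birth. It falls from $\lambda(z)+1$ to $\lambda(z)$ in the first row of the table, and is otherwise unchanged. The number of falls to level $h$ therefore exceeds the number of rises from level $h$ by $1$ if $h<l$, and by $0$ if $h\ge l$. Hence the factors from the first row multiply to
\[
 \prod_{h=0}^{l-1}(t^h+a)\prod_{z\text{ a birth}}\bigl(t^{\lambda(z)}+a\bigr).
\]
This proves \eqref{eqDelta}.

\medskip\noindent\textbf{Step 2: words.}
An admissible set is the same thing as an $l$-tuple of modules
\[
 D_i=\{y:\ ly+i\in\Delta\},\qquad 0\le i<l .
\]
The births are the numbers $ly+i$ with $y$ a nonzero generator of $D_i$. Expand the last product in \eqref{eqDelta}, and delete a generator when its term containing $a$ is chosen. The terms are then indexed by \emph{words} $\pi=(\alpha_0,\dots,\alpha_{l-1})$ of marked modules. We write $D_i,W_i,c_i$ for the data of $\alpha_i$. The exponent of $t^{-1}$ is the sum of $\lambda(ly+i)$ over all $i$ and all $y\in G\setminus W_i$.

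Fix such $i$ and $y$, and sort the integers $z'=ly'+j$ counted by $\lambda(ly+i)$ according to their residue $j$.
\begin{itemize}
\item For $j<i$ the range is $y-n<y'\le y$, which gives $c_j(y+1)$.
\item For $j>i$ the range is $y-n\le y'<y$, which gives $c_j(y)$.
\item For $j=i$ the range is $y-n<y'<y$. This gives $c_i(y)$, because $y\notin W_i$ forces $y-n\notin D_i$.
\end{itemize}
Thus
\[
 \lambda(ly+i)=\sum_{j=0}^{l-1}c_j(y)+\sum_{j<i}\bigl(c_j(y+1)-c_j(y)\bigr).
\]

Let $\nu_j(y)$ be $1$ if $y\in D_j$ and $y-n\notin D_j$, and $0$ otherwise. In terms of the indicator function $\mathbf 1$ of $D_j$,
\begin{align*}
 c_j(y+1)-c_j(y)&=\mathbf 1(y)-\mathbf 1(y-m)-\mathbf 1(y-n)+\mathbf 1(y-m-n)\\
 &=\nu_j(y)-\nu_j(y-m).
\end{align*}
Let $\omega_i$ be the indicator function of $G\setminus W_i=\N\setminus W_i$. Since $\nu_j$ vanishes on negative integers and $W_i+m\subseteq W_i$,
\begin{align*}
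 \sum_{y\ge0}\omega_i(y)\bigl(\nu_j(y)-\nu_j(y-m)\bigr)
 &=\sum_{y\ge0}\nu_j(y)\bigl(\omega_i(y)-\omega_i(y+m)\bigr)\\
 &=\chi(\alpha_j,\alpha_i).
\end{align*}
We have shown that
\begin{equation}\label{eqWords}
 R_l=\sum_\pi q^{u(\pi)}a^{k(\pi)}t^{-e(\pi)-\chi(\pi)},
\end{equation}
where $u(\pi)=\sum_iu_{\alpha_i}$, $k(\pi)=\sum_ik_{\alpha_i}$, and
\[
 e(\pi)=\sum_{i,j}e(\alpha_i,\alpha_j),\qquad \chi(\pi)=\sum_{j<i}\chi(\alpha_j,\alpha_i).
\]

The \emph{content} of $\pi$ records, for each gap $y$, how many of the entries $\eps_{\alpha_i}(y)$ are $0$, $1$ and $2$. Clearly $u(\pi)$ and $k(\pi)$ depend only on the content. So does $e(\pi)$, because
\[
 e(\pi)=\sum_{y\in G}\Bigl(\sum_i\omega_i(y)\Bigr)\Bigl(\sum_jc_j(y)\Bigr)
\]
and $c_j(y)$ is linear in the indicator function of $D_j$.

\medskip\noindent\textbf{Step 3: codes.}
Extend a function $\eps:G\to\{0,1,2\}$ by $0$ on $\Gamma$ and by $2$ on the negative integers. It comes from a marked module exactly when $\eps(y)\le1$ always implies $\eps(y+m)=\eps(y+n)=0$. This amounts to two rules for each gap $y$:
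\begin{enumerate}
\item[(i)] if $\eps(y+m)\ne0$, then $\eps(y)=2$;
\item[(ii)] if $\eps(y-n)\ne2$, then $\eps(y)=0$.
\end{enumerate}
Both hypotheses depend only on entries listed before $y$.

If the rules hold at all earlier gaps, the two hypotheses cannot hold together. Indeed, suppose $\eps(y-n)\ne2$. Then $y-n$ is an earlier gap, and rule (i) at $y-n$ gives $\eps(y+m-n)=0$. Now either $y+m\in\Gamma$, or $y+m$ is an earlier gap at which rule (ii) applies. In both cases $\eps(y+m)=0$.

Call $y$ \emph{open} if neither hypothesis holds. We conclude that codes are built from left to right, with a free choice of $0$, $1$ or $2$ at each open gap and a forced entry at every other gap.

A gap counted by $\chi(\alpha,\beta)$ is open for both $\alpha$ and $\beta$. This is because $y\in D_\alpha$ implies $y+m\in W_\alpha$, and $y\notin W_\beta$ implies $y-n\notin D_\beta$. Therefore
\begin{equation}\label{eqChi}
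 \chi(\alpha,\beta)=\#\{y\text{ open for }\alpha\text{ and }\beta:\ \eps_\alpha(y)\le1\le\eps_\beta(y)\}.
\end{equation}
An entry $1$ is never forced, so $\chi(\alpha,\alpha)=k_\alpha$. If $\alpha<\beta$, the first gap at which their codes differ is open for both, and it is counted in \eqref{eqChi}. Hence $\chi(\alpha,\beta)\ge1$, and all entries of $B$ are nonnegative.

\medskip\noindent\textbf{Step 4: regrouping.}
Given $\pi$, we construct a word $\pi^*$ with the same content, one gap at a time. Suppose that the entries of $\pi^*$ have been defined at all gaps before $y$, that they obey (i) and (ii), and that the contents agree at those gaps.

Rule (i) then applies at $y$ to equally many positions of $\pi$ and $\pi^*$, and so does rule (ii). No position is subject to both rules. Hence $y$ is open at equally many positions of the two words.

Order the positions of $\pi^*$ by comparing the parts of their codes defined so far, lexicographically, and break ties from left to right. Denote this order by $\prec_y$. Now read the entries of $\pi$ at $y$ in its open positions, from left to right. Write that same sequence into the open positions of $\pi^*$, in the order $\prec_y$. Give the other positions their forced entries. The contents now agree at $y$ as well, and the construction continues.

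The map $\pi\mapsto\pi^*$ is a bijection on words of length $l$. To invert it, go through the gaps in the same order, reading from $\pi^*$ in the order $\prec_y$ and writing into $\pi$ from left to right.

Let $d_\alpha$ be the number of occurrences of $\alpha$ in $\pi^*$. Let $\asc(\pi^*)$ be the number of pairs of positions, not necessarily adjacent, in which the left letter is strictly smaller than the right one. We claim that
\begin{equation}\label{eqRegroup}
 \chi(\pi)=\sum_\alpha k_\alpha\binom{d_\alpha}2+\sum_{\alpha<\beta}\bigl(\chi(\alpha,\beta)-1\bigr)d_\alpha d_\beta+\asc(\pi^*).
\end{equation}
By \eqref{eqChi} and the construction, $\chi(\pi)$ counts the triples $(y,j,i)$ with the following properties in $\pi^*$: the gap $y$ is open at both positions, $j\prec_yi$, the entry at $j$ is at most $1$, and the entry at $i$ is at least $1$. We count these triples for each unordered pair of positions.

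Two positions with the same letter $\alpha$ contribute $k_\alpha$. Suppose that the letters are $\alpha<\beta$, and let $y_0$ be the first gap at which they differ.
\begin{itemize}
\item Before $y_0$ the two entries are equal, so their order is irrelevant. Such a gap contributes exactly when it is counted by $\chi(\alpha,\beta)$.
\item After $y_0$ the position of $\alpha$ comes first in $\prec_y$. Again a gap contributes exactly when it is counted by $\chi(\alpha,\beta)$.
\item At $y_0$ the two positions are ordered from left to right, and $\eps_\alpha(y_0)<\eps_\beta(y_0)$. This gap is always counted by $\chi(\alpha,\beta)$, but it contributes only when $\alpha$ stands to the left of $\beta$.
\end{itemize}
The pair thus contributes $\chi(\alpha,\beta)$ if $\alpha$ is on the left, and $\chi(\alpha,\beta)-1$ otherwise. This proves \eqref{eqRegroup}.

Since regrouping preserves the content, we have $u(\pi)=u\cdot d$, $k(\pi)=k\cdot d$ and $e(\pi)=\sum_{\alpha,\beta}e(\alpha,\beta)d_\alpha d_\beta$. Together with \eqref{eqB} and \eqref{eqRegroup}, this gives
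\begin{equation}\label{eqExp}
 e(\pi)+\chi(\pi)=\tfrac12\bigl(d^TBd-k\cdot d\bigr)+\asc(\pi^*).
\end{equation}

\medskip\noindent\textbf{Step 5: base words and moves.}
Fix $d$. The \emph{base word} is the weakly decreasing word with these multiplicities. It is the only one with $\asc=0$. A \emph{forward move} takes a letter one place to the left, past a strictly larger letter. It raises $\asc$ by one.

For each $\alpha$, choose a partition $\mu^\alpha$ with at most $d_\alpha$ parts, none exceeding $\sum_{\beta>\alpha}d_\beta$. Treat the letters from largest to smallest. For the letter $\alpha$, move its leftmost copy forward $\mu^\alpha_1$ times, the next copy $\mu^\alpha_2$ times, and so on, where $\mu^\alpha_1\ge\mu^\alpha_2\ge\cdots$.

Every word with multiplicities $d$ arises exactly once, since the parts of $\mu^\alpha$ are recovered by counting the larger letters to the right of each copy of $\alpha$. With $s=t^{-1}$, we obtain MacMahon's formula
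\[
 \sum_{\pi^*}s^{\asc(\pi^*)}
 =\prod_\alpha\frac{(s;s)_{\sum_{\beta\ge\alpha}d_\beta}}{(s;s)_{d_\alpha}\,(s;s)_{\sum_{\beta>\alpha}d_\beta}}
 =\qbin ld_s .
\]
Substituting this and \eqref{eqExp} into \eqref{eqWords} gives \eqref{eqMain}.
\end{proof}

{\bf Example: }
Take $(m,n)=(3,4)$. The gaps are listed as $1,5,2$, and there are eleven marked modules. The five with $k_\alpha=0$ have codes $000$, $002$, $200$, $202$, $222$. Their values of $u_\alpha$ are $0,1,1,2,3$, and their block of $B$ is
\[
\begin{pmatrix}
0&2&1&4&5\\ 2&4&2&4&5\\ 1&2&2&3&5\\ 4&4&3&4&5\\ 5&5&5&5&6
\end{pmatrix}.
\]
Let $\pi=(200,\,002)$, so that $e(\pi)=5$ and $\chi(\pi)=1$. The last gap is open at both positions, and there the second position precedes the first in the order $\prec$. So the last entries change places under regrouping.
\begin{gather*}
 (200,\ 002)\qquad e+\chi=6\\
 \big\downarrow\ \text{regrouping}\\
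 (202,\ \mathbf{000})\qquad\text{(a base word)}\\
 \big\downarrow\ \text{one forward move}\\
 (\mathbf{000},\ 202)\\
 \big\downarrow\ \text{undoing the regrouping}\\
 (000,\ 202)\qquad e+\chi=7
\end{gather*}
In the original words, the move has changed both letters and raised the exponent by one. The exponent of the base word is $\frac12(0+4)+4=6$, as \eqref{eqExp} requires.

\section{The Knots-Quivers Correspondence}\label{secKQ}

The case $l=1$ of Theorem \ref{thmMain} reads
\[
 R_1=\sum_\alpha q^{u_\alpha}a^{k_\alpha}t^{-e(\alpha,\alpha)} .
\]
So the marked modules index the generators of the reduced homology. In the grading of \cite{KRSS2}, a generator of weight $q^ua^kt^{-e}$ has homological degree $2e+k$. For the generator $\alpha$, this is $B_{\alpha\alpha}$.

\begin{theorem}\label{thmKQ}
Conjecture \ref{conj} holds for every torus knot. For the positive torus knot $T(m,n)$, identity \eqref{eqKQ} holds with the matrix \eqref{eqB} and
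\[
 x_\alpha=x\,A^{g+k_\alpha}\,q^{u_\alpha-g-k_\alpha/2}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thmHM}, $P_l(A,q)=\pm A^iq^jR_l(q,q^{-1},-A)$ for some $i$ and $j$ depending on $l$. We determine this factor from two standard specializations.

We have $P_l(q,q)=1$, because the $\mathfrak{gl}_1$ invariant is trivial. We also have $P_l(q^{-l},q)=1$. Indeed, replacing $q$ by $q^{-1}$ exchanges symmetric and exterior powers, and the $l$th exterior power is one-dimensional for $\mathfrak{gl}_l$.

Set $t=q^{-1}$ and $a=-A$ in \eqref{eqDelta}. When $A=q$, the two choices at each branching have weights $q^{\lambda(z)+1}$ and $1-q^{\lambda(z)+1}$. They add up to $1$, so $R_l=1$. Hence the sign is $+$ and $j=-i$.

Now let $A=q^{-l}$, and let $\Delta_0$ be the admissible set with every $D_i$ equal to $\Gamma$. If $y-m$ and $y-n$ lie in $\Gamma$ but $y-m-n$ does not, then $y$ is a positive multiple of $mn$. So for $\Delta_0$ the first row of the table in Step 1 does not occur before $z=lmn$. There are no births either, and thus $\lambda(z)=l$ for all $z\in\N\setminus\Delta_0$.

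If $\Delta\ne\Delta_0$, the least element of $\Delta\setminus\Delta_0$ is a birth with $\lambda=l$, and its factor $1-Aq^l$ vanishes. Only $\Delta_0$ survives. It misses $gl$ nonnegative integers, so $R_l=q^{gl(l+1)}$. This forces $i=gl$, and therefore
\[
 P_l(A,q)=(A/q)^{gl}\,R_l(q,q^{-1},-A).
\]
Since $B_{\alpha\alpha}\equiv k_\alpha\pmod 2$, we have $(-1)^{k\cdot d}=(-1)^{d^TBd}$. Theorem \ref{thmMain} now gives
\begin{equation}\label{eqPl}
 P_l(A,q)\,x^l=\sum_{|d|=l}(-q^{1/2})^{d^TBd}\qbin ld_q\prod_\alpha x_\alpha^{d_\alpha}.
\end{equation}
Dividing by $(q;q)_l$ and summing over $l$ proves \eqref{eqKQ}.

For the mirror image, invert $A$ and $q$ in \eqref{eqPl} and use
\[
 \qbin ld_{1/q}=q^{-\sum_{\alpha<\beta}d_\alpha d_\beta}\qbin ld_q .
\]
The resulting matrix has diagonal entries $-B_{\alpha\alpha}$, which are the homological degrees for the mirror image. Its other entries are $-B_{\alpha\beta}-1$.
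\end{proof}

{\bf Example: }
For the trefoil, the only gap is $1$ and the codes are $0,1,2$. We find
\[
 u=(0,0,1),\qquad k=(0,1,0),\qquad B=\begin{pmatrix}0&1&1\\1&3&2\\1&2&2\end{pmatrix}.
\]
Up to the order of the vertices, this is the trefoil quiver of \cite{KRSS1}.

\medskip
The correspondence also has a version for the unreduced polynomials. It follows by doubling the vertices, as in \cite{KRSS2}.

\begin{theorem}\label{thmUnreduced}
For the positive torus knot $T(m,n)$,
\[
 \sum_{l\ge0}\frac{(A;q)_l}{(q;q)_l}P_l(A,q)\,x^l
 =\sum_{d',d''}(-q^{1/2})^{C(d',d'')}\prod_\alpha
 \frac{x_\alpha^{d'_\alpha}\,(Aq^{-1/2}x_\alpha)^{d''_\alpha}}{(q;q)_{d'_\alpha}(q;q)_{d''_\alpha}},
\]
where
\[
 C(d',d'')=(d'+d'')^TB(d'+d'')+|d''|^2+2\sum_{\alpha<\beta}d'_\alpha d''_\beta .
\]
\end{theorem}

\begin{proof}
The $q$-binomial theorem and the $q$-Vandermonde sum give
\[
 \frac{(A;q)_{|d|}}{\prod_\alpha(q;q)_{d_\alpha}}
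 =\sum_{d'+d''=d}\frac{(-A)^{|d''|}\,q^{\binom{|d''|}2+\sum_{\alpha<\beta}d'_\alpha d''_\beta}}
 {\prod_\alpha(q;q)_{d'_\alpha}(q;q)_{d''_\alpha}} .
\]
Multiply \eqref{eqPl} by $(A;q)_l/(q;q)_l$, apply this identity, and sum over $l$.
\end{proof}

\section{New $q$-series Identities}\label{secIdentities}

The first identity below evaluates our multiple sum at $A=q^2$. The second is the Ooguri-Vafa product form for symmetric colors, in any framing. That a quiver implies this product form was observed in \cite{KRSS1}.

\begin{cor}
Let $m,n\ge2$ be coprime.
\begin{enumerate}
\item For every $l\ge1$,
\begin{multline*}
 \sum_{|d|=l}(-1)^{k\cdot d}\,q^{(d^TBd+3k\cdot d)/2+u\cdot d}\qbin ld_q\\
 =\frac1{1-q^{l+1}}\sum_{j=0}^lq^{mnj(l-j)+mj}\bigl(q^{nj}-q^{n(l-j)+1}\bigr).
\end{multline*}
\item For every integer $f$ there are integers $N_{l,i,j}$, finitely many of them nonzero for each $l$, such that
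\[
 \sum_{l\ge0}(-q^{1/2})^{fl^2}\frac{(A;q)_l}{(q;q)_l}P_l(A,q)\,x^l
 =\prod_{l\ge1}\prod_{i,j\in\mathbb Z}\bigl(x^lA^iq^{j/2};q\bigr)_\infty^{N_{l,i,j}} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Morton's formula \cite{Morton} for the colored Jones polynomial of $T(m,n)$ says that $q^{-gl}P_l(q^2,q)$ is the right side of (1). By \eqref{eqPl}, it is also the left side.

For (2) we use a theorem of Kontsevich and Soibelman \cite[Section 6.1]{KS}. For any symmetric integer matrix, the right side of \eqref{eqKQ}, with independent variables $x_\alpha$, is a product of integer powers of the factors $(q^{j/2}\prod_\alpha x_\alpha^{d_\alpha};q)_\infty$ with $d\neq0$. Only finitely many $j$ occur for each $d$. Apply this to the series in Theorem \ref{thmUnreduced}, after adding $f$ to every entry of its matrix.
\end{proof}

\section{Further Work}\label{secFurther}

We have treated torus knots only. A natural next family consists of the Coxeter knots of triangular partitions, which include certain cables of torus knots. Their uncolored homology is governed by \eqref{eqHM} as well \cite{CGHM}. We expect the regrouping to apply to them, but we have not proved this.

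Theorem \ref{thmMain} concerns the three gradings of \cite{HM}. A formula with a fourth grading is conjectured in \cite{KRSS2}, and we make no claim about it.

Finally, the proof works for any listing of the gaps in which $y-n$ and $y+m$ precede $y$, and also with $m$ and $n$ interchanged. Different choices may give different matrices for the same knot. It would be interesting to know how many of the quivers of a torus knot arise in this way.

\end{document}
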